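\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Exact weighted norms]{Exact weighted norms of second order Riesz transforms and martingale transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the $A_p$ weights whose heat characteristic is at most $Q$, and let $1/\theta$ be the critical reverse H\"older exponent attached to $p$ and $Q$. We prove that for $p\ge4$ the norm of $R_1^2-R_2^2$ on $L^p(w)$ is at most $p/(1-\theta)-1$, and that this bound is the best possible for every $Q\ge1$. The same number is the best constant in the weighted Burkholder inequality for continuous martingales. Duality gives the exact answer for $p\le4/3$. For $2\le p<4$ the formula holds on the class $A_{p/2}$. On the whole class $A_p$ it is false when $p$ is close to $2$ and $Q$ is large.
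\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem setting: basic definitions}
Let $d\ge2$ and let $P_t=e^{t\Delta/2}$ be the heat semigroup on $\R^d$. For a weight $w$ and $m>1$ put
$$
[w]_m=\sup_{x\in\R^d,\ t>0}P_tw(x)\,\bigl(P_t(w^{-\frac1{m-1}})(x)\bigr)^{m-1}.
$$
This heat characteristic is finite precisely for the classical Muckenhoupt $A_m$ weights, see \cite{PV,SZ}.

Let $S$ be a real symmetric matrix with least eigenvalue $-1$ and largest eigenvalue $1$. We write $T_S$ for the Fourier multiplier with symbol $S\xi\cdot\xi/|\xi|^2$. The main examples are $R_1^2-R_2^2$ and $2R_1R_2$. In the plane they are, up to sign, the real and imaginary parts of the Ahlfors--Beurling operator.

We also need the martingale version of these objects. Take a filtration $(\F_t)$ which satisfies the usual conditions, has trivial $\F_0$, and has only continuous martingales; a Brownian filtration will do. A weight is a positive integrable $\F_\infty$-measurable variable $W$. Put
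$$
w_t=\E(W|\F_t),\qquad v_t=\E(W^{-\frac1{m-1}}|\F_t),
$$
$$
[W]_m=\sup_t\|w_tv_t^{m-1}\|_\infty,\qquad [W]_1=\sup_t\|w_t/W\|_\infty.
$$
Let $X$, $Y$ be martingales with values in a Euclidean space, and let $X$ be uniformly integrable. We call $Y$ \emph{subordinate} to $X$ if $|Y_0|\le|X_0|$ and the difference $\langle X\rangle-\langle Y\rangle$ of their quadratic variations is nondecreasing. Both martingales then converge almost surely.

Our problem is to find the largest possible values of $\|T_S\|_{L^p(w)\to L^p(w)}$ and of $\|Y_\infty\|_{L^p(W)}/\|X_\infty\|_{L^p(W)}$ when the characteristic of the weight does not exceed a given number $Q$.

\subsection{The answer}
For $0\le\theta<1$ set
$$
Q_m(\theta)=\frac1{1-\theta}\Bigl(1+\frac{\theta}{m-1}\Bigr)^{1-m}\quad(m>1),\qquad Q_1(\theta)=\frac1{1-\theta}.
$$
The function $Q_m$ increases from $1$ to $\infty$. We denote its inverse by $\theta_m$.

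\begin{theorem}\label{main}
Let $1\le m\le p<\infty$ and $p\ge\min\{4,2m\}$. For $Q\ge1$ put
$$
C=\frac{p}{1-\theta_m(Q)}-1.
$$
\begin{enumerate}
\item[(a)] If $[W]_m\le Q$ and $Y$ is subordinate to $X$, then
\begin{equation}\label{burk}
\|Y_\infty\|_{L^p(W)}\le C\,\|X_\infty\|_{L^p(W)}.
\end{equation}
The constant cannot be lowered, even for real Brownian martingales with $dY=\pm dX$.
\item[(b)] If $m>1$, then in every dimension $d\ge2$
$$
\sup\bigl\{\|T_S\|_{L^p(w)\to L^p(w)}\colon [w]_m\le Q\bigr\}=C.
$$
\end{enumerate}
\end{theorem}

The principal case is $m=p\ge4$, where all $A_p$ weights are allowed. It has a dual form. As usual, $p'=p/(p-1)$.

\begin{theorem}\label{dual}
Let $1<p\le4/3$ and $m=p$. Then \textup{(a)} and \textup{(b)} hold with
$$
C=\frac{p'}{1-\theta_{p'}(Q^{p'-1})}-1.
$$
\end{theorem}

Some restriction on $p$ is unavoidable.

\begin{theorem}\label{middle}
Let $m=p\ge2$ and let $C$ be as in Theorem \ref{main}.
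\begin{enumerate}
\item[(i)] If $p>2$, there is $Q_0(p)>1$ such that \textup{(a)} and \textup{(b)} hold for $1\le Q\le Q_0(p)$.
\item[(ii)] If $\theta_p(Q)>\frac{p(p-2)}{p-1}$, then \eqref{burk} fails. This happens for every $Q>1$ if $p=2$, and for all large $Q$ if $p<\frac{3+\sqrt5}2$.
\end{enumerate}
\end{theorem}

\subsection{History of the question}
For $Q=1$ we have $\theta=0$, and the constant is $\max\{p,p'\}-1$. Part (a) is then Burkholder's theorem \cite{Bu}, in the continuous time form of \cite{BW}. Part (b) is the upper bound of Nazarov and Volberg \cite{NV} (see also \cite{BM}) together with the lower bound of Geiss, Montgomery-Smith and Saksman \cite{GMS}.

For $Q>1$ the optimal order of growth on $A_p$, namely $Q^{\max\{1,1/(p-1)\}}$, is well known. It follows by extrapolation from the $L^2$ estimates of Wittwer \cite{Wi} for dyadic martingale transforms, of Petermichl and Volberg \cite{PV} for the Ahlfors--Beurling operator, and of Hyt\"onen \cite{Hy} for all Calder\'on--Zygmund operators. Domelevo and Petermichl \cite{DP} proved it for subordinate martingales with explicit constants. Ba\~nuelos, Brzozowski and Os\c ekowski \cite{BBO} looked for a weighted analog of Burkholder's function and found a supersolution for $p=2$. None of these papers determines the best constant for any $Q>1$.

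Exact results have been available for the weights themselves. Vasyunin \cite{Va1,Va2} computed the sharp bounds for their moments, and Reznikov \cite{Re}, with singular integrals in mind, computed the sharp bound for their distribution function. For $A_m$ weights of characteristic $Q$ on an interval this bound decays like $\lambda^{-1/\theta_m(Q)}$, so $1/\theta_m(Q)$ is the critical reverse H\"older exponent. In the notation of \cite{Re}, our $\theta$ is $\nu$ and our constant is $p\gamma_+-1$. Thus Theorem \ref{main} says that this decay rate determines the weighted norm exactly.

The closest earlier theorem is due to Os\c ekowski \cite{Os}, who found the exact weighted norm of the dyadic maximal operator.

\subsection{Structure of the paper}
Section \ref{sec:tech} contains the notation and the technical lemmas. In Section \ref{sec:search} we construct a special function of two variables. Section \ref{sec:above} deduces the upper bounds from two inequalities for this function, which are verified in Section \ref{sec:ineq}. The lower bounds occupy Sections \ref{sec:below} and \ref{sec:char}. Section \ref{sec:ill} lists explicit cases, and Section \ref{sec:final} proves Theorem \ref{middle}.

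\subsection{The main idea: two variables instead of four}
The Bellman function of \eqref{burk} depends on $|X|$, $|Y|$, $w$ and $v$. We do not compute it. Instead we add an increasing process $M$ and study
$$
M^p\Bigl(w-z\Bigl(\frac{|X|}M,\frac{|Y|}M\Bigr)_+^m\,v^{1-m}\Bigr).
$$
Since $(z,v)\mapsto z_+^mv^{1-m}$ is convex, the concavity required in the Bellman method becomes an \emph{unweighted} condition on $z$. The bound $wv^{m-1}\le Q$ is needed only at the start and when $M$ grows, and it becomes a condition on $z$ along one curve.

The pairing of a running maximum with a term $z^mv^{1-m}$ is suggested by Os\c ekowski's work on maximal operators. The blocks $x^2-(y-\lambda)^2$ and the staircase example go back to Burkholder. In the lower bound we use Bourgain's lacunary frequencies \cite{Bo}, as in \cite{GMS}; compare also the remodeling of weights in \cite{KT}.

\section{Technical calculations}\label{sec:tech}

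\subsection{Notation}
Unless something else is said, $p\ge2$, $1<m\le p$, $Q>1$ and $\theta=\theta_m(Q)$. We put
$$
n=m-1,\quad q=\frac p{1-\theta}=C+1,\quad \rho=\frac qC,\quad \sigma=\rho\theta,\quad \kappa=\frac{\theta}{\rho(n+\theta)}.
$$
Thus $C>p-1$, $1<\rho<p'$ and $\sigma=1-(p-1)/C\in(0,1)$. To a point $(x,y)$ we attach the numbers
$$
a=\rho x,\qquad b=\frac{\rho y}C,\qquad \tau=C(b-1),\qquad r=\frac\tau C+\frac{\tau^2}2.
$$
The conditions $y\le C$, $b\le\rho$ and $\tau\le1$ are equivalent.

\subsection{Three elementary lemmas}
For $s>1$ we have $(s-1)\log(1+1/s)<1-1/s<\log s$, that is,
\begin{equation}\label{elem}
(1+1/s)^s<1+s.
\end{equation}

\begin{lemma}\label{taylor}
Put $c(p)=\int_1^\rho s^{p-1}ds-1/C$. For $0\le b\le\rho$,
$$
\frac{b^p-1}p\le r-\Bigl(\frac12-c(p)\Bigr)\tau^2.
$$
For fixed $C$ the function $c$ is convex and increasing, $c(2)=1/(2C^2)$ and $c(q)<1/2$. If $C\ge3$, then $c(q)<1/4$.
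\end{lemma}

\begin{proof}
The second derivative of $b^p$ is nondecreasing. Hence $\bigl(\frac{b^p-1}p-\frac\tau C\bigr)/\tau^2$ is nondecreasing in $\tau$, and at $\tau=1$ it equals $c(p)$. Further,
$$
c(q)=\frac1C\int_0^1\bigl((1+s/C)^C-1\bigr)ds\le\min\Bigl\{\frac{\rho^C-1}{2C},\ \frac{e-2}C\Bigr\},
$$
and $\rho^C<1+C$ by \eqref{elem}. The other claims are clear.
\end{proof}

\begin{lemma}\label{lines}
Let $p\ge4$, $a\ge0$ and
$$
\overline D=\max\Bigl\{\frac32\rho a-\frac58\rho^2,\ 2\rho a-\frac54\rho^2\Bigr\}-\rho.
$$
Then $(1+\overline D/p)_+^p-1\le(a^p-1)/p$.
\end{lemma}

\begin{proof}
We must show that $\overline D\le\Phi_p(a):=p\bigl(1+\frac{a^p-1}p\bigr)^{1/p}-p$. We have $\Phi_p(1)=0$ and
$$
\Phi_p'(a)=\Bigl(1+\frac{a^{-p}-1}{p'}\Bigr)^{-1/p'}.
$$
This derivative increases with $p$ if $a>1$ and decreases with $p$ if $a<1$. So $\Phi_p\ge\Phi_4$.

Let $\mathcal H$ be the convex set of pairs $(k,l)$ such that
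$$
ka+l\le4+\Phi_4(a)=4^{3/4}(a^4+3)^{1/4}\qquad\text{for all }a\ge0.
$$
By H\"older's inequality it contains every nonnegative pair with $k^{4/3}+3^{-1/3}l^{4/3}\le4$. For the pairs
$$
E_0=(1,3),\quad E_1=(2,\tfrac74),\quad E_2=(\tfrac73,\tfrac76),\quad E_3=(\tfrac83,\tfrac49)
$$
the left side equals $4$, $3.98\ldots$, $3.94\ldots$ and $3.93\ldots$, so they lie in $\mathcal H$.

Write $\rho=1+s/3$ with $0\le s\le1$. Then
$$
(2\rho,\ 4-\rho-\tfrac54\rho^2)=(1-s)^2E_1+2s(1-s)E_2+s^2E_3\in\mathcal H.
$$
The pair $(\frac32\rho,\frac{17}4-\frac{15}8\rho)$ lies on the segment $[E_0,E_1]$. Its second coordinate exceeds $4-\rho-\frac58\rho^2$ by $\frac18(5\rho-2)(\rho-1)\ge0$. Hence $(\frac32\rho,4-\rho-\frac58\rho^2)\in\mathcal H$ as well.
\end{proof}

\begin{lemma}\label{ell}
Let $m=p\ge4$. For $1\le t\le q$ put $u=2t-\frac32$ and
$$
g(t)=\frac1{\sigma\rho}\Bigl[\Bigl(1+\frac{\sigma u}n\Bigr)^{-n}-1+\sigma+\frac{3\sigma}{2C}\Bigr].
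$$
There is a convex, decreasing, piecewise linear function $\ell$ on $[0,q]$ such that $\ell(q)\le0$ and
$$
\ell(t)=2-t\ \text{ on }[0,\tfrac74],\qquad \ell(t)\le\frac1{8t-10}\ \text{ on }[\tfrac74,q],\qquad \ell\ge g\ \text{ on }[1,q].
$$
\end{lemma}

\begin{proof}
The function $g$ is convex and decreasing. We claim that
\begin{equation}\label{gthree}
g(1)\le1,\qquad g(q)\le0,\qquad g(t)<\frac1{8t-10}\ \text{ for }t\ge\frac74.
\end{equation}
The first inequality follows from $(1+\frac\sigma{2n})^{-n}\le(1+\frac\sigma2)^{-1}\le1-\frac\sigma{2C}$.

Since $n\ge3$ and $1/C=(1-\sigma)/n$, we have
\begin{equation}\label{gf}
\sigma\rho\,g(t)\le f(\sigma)-(1-\sigma)(1-\sigma/2),\qquad f(s)=(1+su/3)^{-3}.
\end{equation}
At $t=q$ we have $u\ge2C\ge6/(1-\sigma)$, so $f(\sigma)\le(1-\sigma)^3$ and $g(q)\le0$.

Now let $t\ge7/4$, that is, $u\ge2$. As $f'''<0$, the divided differences of $f$ satisfy
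\begin{align*}
\frac{1-\sigma+\sigma f(1)-f(\sigma)}{\sigma(1-\sigma)}&=f[0,\sigma,1]\ge f[0,1,1]\\
&=1-\frac{1+4u/3}{(1+u/3)^4}\ge\frac{328}{625}>\frac12.
\end{align*}
With \eqref{gf} this gives $g(t)<f(1)=216/(4t+3)^3$. The arithmetic-geometric mean inequality for $4t-5$, $4$, $4$ gives $(4t+3)^3\ge216(8t-10)$. This proves \eqref{gthree}.

Let $g_1\ge g$ be the piecewise linear interpolant of $g$ on a partition of $[\frac74,q]$, so fine that $g_1(t)<1/(8t-10)$. Put $\ell=2-t$ on $[0,\frac74]$ and $\ell=\max\{2-t,g_1\}$ on $[\frac74,q]$. Since $g(\frac74)<\frac14$, we have $\ell=2-t$ near $\frac74$, so $\ell$ is convex. On $[1,\frac74]$ the inequality $g\le2-t$ holds at both ends, and hence everywhere. Finally, $1-(2-t)(8t-10)=(2t-3)(4t-7)\ge0$ for $t\ge\frac74$.
\end{proof}

\subsection{Passing to a larger class}
The next lemma is a martingale form of a special case of Vasyunin's moment estimates \cite{Va1}. We include a proof.

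\begin{lemma}\label{embed}
If $1\le m<m_1$ and $[W]_m\le Q_m(\theta)$, then $[W]_{m_1}\le Q_{m_1}(\theta)$.
\end{lemma}

\begin{proof}
Let first $m>1$, and put $\alpha=1/(m_1-1)<\beta=1/n$. Fix $s$. For $t\ge s$ set $M_t=(1-\theta)\sup_{s\le u\le t}w_u$ and
$$
U=\frac m\alpha M^{-\alpha}-\frac{1-\theta}{1+\alpha}M^{-\alpha-1}w+\frac{n+\theta}{\beta-\alpha}M^{\beta-\alpha}v\ge0.
$$
At time $s$ and on the support of $dM$ we have $(1-\theta)w=M$, and therefore $(n+\theta)M^\beta v\le n$. The finite variation part of $dU$ is
$$
M^{-\alpha-1}\bigl(-m+(1-\theta)w/M+(n+\theta)M^\beta v\bigr)dM\le0.
$$
By Fatou's lemma, $\E(U_\infty|\F_s)\le U_s\le kM_s^{-\alpha}$, where
$$
k=\frac m\alpha-\frac1{1+\alpha}+\frac n{\beta-\alpha}=\frac1\alpha\Bigl(\frac1{1+\alpha}+\frac1{\beta-\alpha}\Bigr).
$$
On the other hand, $U_\infty=W^{-\alpha}\psi(W/M_\infty)$, where $\psi(1)=k(1+\alpha\theta)$ and
$$
u^{1-\alpha}\psi'(u)=m-(1-\theta)u-(n+\theta)u^{-\beta}.
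$$
The right side is concave, vanishes at $1$, and is positive at $1/(1-\theta)$. So $\psi\ge\psi(1)$ on $(0,1/(1-\theta)]$, and this interval contains $W/M_\infty$. Thus
$$
(1+\alpha\theta)\,\E(W^{-\alpha}|\F_s)\le((1-\theta)w_s)^{-\alpha},
$$
which is the claim. If $m=1$, omit all terms containing $\beta$. Then $1\le W/M_\infty\le1/(1-\theta)$, the function $\psi$ increases on this interval, and the same proof applies.
\end{proof}

\section{Searching for the special function}\label{sec:search}

\subsection{What is required}
Let $\cN\ge0$ be a continuous function on the quadrant $x,y\ge0$, homogeneous of degree one. Put $K=\{\cN\le1\}$ and $\Gamma=\{\cN=1\}$. On $K$ we consider the maximum $F$ of finitely many polynomials
\begin{equation}\label{poly}
F_j=k_0+k_1x+k_2y+k_3(x^2-y^2),\qquad k_1,k_2,k_3\ge0,
\end{equation}
with coefficients depending on $j$. We write
$$
D=\rho^2F-\rho,\qquad z=\frac{n+\sigma F}{n+\theta}=1+\kappa D,
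$$
and define $z_j$ from $F_j$ in the same way. Put $\cE f=f-\frac mp(xf_x+yf_y)$.

\begin{defin}
The function $F$ is \emph{special} if the following two conditions hold.
\begin{enumerate}
\item[(O)] \emph{Obstacle inequality.} On $K$ we have $z_+^m\le1+\frac{m\kappa}p(a^p-b^p)$.
\item[(B)] \emph{Boundary inequality.} At each point of $\Gamma$ we have $z>0$, and there is $j$ such that $z_j=z$ and $z^{m-1}\cE z_j\ge Q$.
\end{enumerate}
\end{defin}

The obstacle inequality can be written as
\begin{equation}\label{O}
\Psi(D):=\frac{(1+\kappa D)_+^m-1}{m\kappa}\le\frac{a^p-b^p}p.
\end{equation}
Since $\frac{n+\theta}{1-\theta}=n+\frac mp\sigma C$, the inequality in (B) is equivalent to
\begin{equation}\label{Bd}
\Bigl(1+\frac{\sigma F}n\Bigr)^n(n+\sigma\,\cE F_j)\ge n+\frac mp\,\sigma C.
\end{equation}

\subsection{Motivation}
In the example of Section \ref{sec:below} the pair $(|X|,|Y|)$ climbs the axis $x=0$. It leaves the axis along a line $x+y=\mathrm{const}$ and stops on the ray $y=Cx$. So we want equality in (B) at $(0,C)$ and equality in (O) at $(1/\rho,C/\rho)$. This leads to the polynomial
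$$
F_0=(C-y)+\frac{x^2-(C-y)^2}2.
$$
It has the form \eqref{poly} with $k_1=0$, $k_2=C-1$, $k_3=1/2$. The corresponding $D$ is
\begin{equation}\label{D0}
D_0=\frac{a^2-1}2-r.
\end{equation}

\subsection{The case $m=p/2$, $2<p\le4$}\label{caseA}
Here the polynomial alone is enough. We take $\cN=y/C$ and $F=F_0$.

\subsection{The case $m=p\ge4$}\label{caseB}
Now (O) allows only linear growth in $x$, so we cut the strip $y\le C$ by a slanted line. We take $\cN=\max\{y/C,(x+y)/q\}$ and
\begin{equation}\label{answer}
F=2x-\frac32+(q-x-y)\,\ell(t),\qquad t=\frac{q+x-y}2,
\end{equation}
with $\ell$ from Lemma \ref{ell}. On $K$ we have $0\le x\le t\le q$ and $q-x-y=2(t-x)$. If $t\le7/4$, then $F=F_0$.

Let $\ell_j$ be the affine pieces of $\ell$. Then $F=\max_jF_j$ on $K$, where
\begin{align*}
F_j&=2x-\tfrac32+(q-x-y)\ell_j(t)\\
&=2x-\tfrac32+\frac{\ell_j(0)}{2q}\bigl((q-x)^2-y^2\bigr)+\frac{\ell_j(q)}{2q}\bigl((q-y)^2-x^2\bigr).
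\end{align*}
Here $k_1=2-\ell_j(0)$, $k_2=-\ell_j(q)$ and $k_3=(\ell_j(0)-\ell_j(q))/(2q)$. These numbers are nonnegative, because $\ell_j\le\ell$ and $\ell_j$ decreases.

\section{The estimate from above}\label{sec:above}

The proof of the following lemma is given in Section \ref{sec:ineq}.

\begin{lemma}\label{special}
The functions of Subsections \ref{caseA} and \ref{caseB} are special.
\end{lemma}

It is enough to prove \eqref{burk} for bounded $X$ and $Y$. Indeed, stop both martingales when $|X|+|Y|$ reaches a large level, and let the level tend to infinity. On the left we use Fatou's lemma. On the right we use dominated convergence and the weighted Doob inequality: if $[W]_p<\infty$ and $X_\infty\in L^p(W)$, then $\sup_t|X_t|\in L^p(W)$ \cite{IK,DP}. It applies because $[W]_p\le[W]_m$.

\begin{theorem}\label{verify}
If a special function exists for the parameters $m,p,Q$, then \eqref{burk} holds.
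\end{theorem}

\begin{proof}
Let $X$, $Y$ be bounded. Fix $\varepsilon>0$ and put
$$
M_t=\max\Bigl\{\varepsilon,\ \sup_{s\le t}\cN(|X_s|,|Y_s|)\Bigr\},\qquad \zeta=\Bigl(\frac{|X|}M,\frac{|Y|}M\Bigr)\in K.
$$
The measure $dM$ is carried by $\{\zeta\in\Gamma\}$. Set
$$
Z^j=M^{p/m}z_j(\zeta),\qquad Z=\max_jZ^j,\qquad U=M^pw-Z_+^mv^{1-m}.
$$
For continuous semimartingales we write $dV\succeq dV'$ if $V-V'$ is the sum of a local martingale and a nondecreasing process.

The processes $|X|$, $|Y|$ and $|X|^2-|Y|^2$ are submartingales. By \eqref{poly} and integration by parts,
$$
dZ^j\succeq\frac pmM^{p/m-1}\,\cE z_j(\zeta)\,dM.
$$
Choose a Borel map $j(\zeta)$ such that $z_{j(\zeta)}(\zeta)=z(\zeta)$ on $K$ and $j(\zeta)$ is an index from (B) on $\Gamma$. For a nonnegative continuous semimartingale $V$, Tanaka's formula shows that $\int1_{\{V=0\}}dV$ is nondecreasing. Applying this to $V=Z-Z^j$ we get $1_{\{j(\zeta)=j\}}dZ\succeq1_{\{j(\zeta)=j\}}dZ^j$. Summation over $j$ gives
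$$
dZ\succeq\frac pmM^{p/m-1}\,\cE z_{j(\zeta)}(\zeta)\,dM.
$$

The function $(Z,v)\mapsto Z_+^mv^{1-m}$ is convex, continuously differentiable and nondecreasing in $Z$. By convexity, applied to Riemann sums, its increment along $(Z,v)$ dominates the stochastic integral of its gradient. As $w$ and $v$ are martingales,
$$
-dU\succeq pM^{p-1}v^{1-m}\bigl(z(\zeta)_+^{m-1}\cE z_{j(\zeta)}(\zeta)-wv^{m-1}\bigr)dM.
$$
The right side is nonnegative by (B). Since $v^{1-m}\le w$, the process $|U|$ is bounded by a constant multiple of the uniformly integrable martingale $w$. Hence $\E U_\infty\le U_0$.

If $M_0=\varepsilon$, then $U_0\le\varepsilon^pw_0$. Otherwise $\zeta_0$ is a point of $\Gamma$ with $y\le x$. At such a point \eqref{poly} gives $\cE z_j\le z_j$, so $z^m\ge Q$ by (B), and $U_0\le0$. Finally, by (O),
$$
U_\infty=WM_\infty^p\bigl(1-z(\zeta_\infty)_+^m\bigr)\ge\frac{m\kappa\rho^p}p\Bigl(\frac{|Y_\infty|^p}{C^p}-|X_\infty|^p\Bigr)W.
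$$
It remains to let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{burk} in Theorem \ref{main}]
By Lemma \ref{embed} we may replace $m$ by $p$ if $p\ge4$, and by $p/2$ if $2<p<4$, without changing $\theta$. Then we apply Lemma \ref{special} and Theorem \ref{verify}. The case $p=2$, $m=1$ follows by letting $p\downarrow2$ for bounded martingales. The case $Q=1$ follows by letting $Q\downarrow1$.
\end{proof}

\begin{proof}[Proof of \eqref{burk} in Theorem \ref{dual}]
The weight $V=W^{1-p'}$ has $[V]_{p'}\le Q^{p'-1}$. Let $X$, $Y$ and $G$ be bounded martingales. Let $h\ge0$ be predictable, with $h^2$ the density of the absolutely continuous part of $d\langle G\rangle$ with respect to $d\langle X\rangle$. Put $H=H_0+\int h\,dX$, where $|H_0|=|G_0|$ and $H_0\cdot X_0=|G_0||X_0|$. Then $H$ is subordinate to $G$. The Kunita--Watanabe inequality and Theorem \ref{main} for $p'\ge4$ give
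\begin{align*}
\E\,Y_\infty\cdot G_\infty&\le|X_0||G_0|+\E\int_0^\infty h\,d\langle X\rangle=\E\,X_\infty\cdot H_\infty\\
&\le C\|X_\infty\|_{L^p(W)}\|G_\infty\|_{L^{p'}(V)}.
\end{align*}
The claim follows by duality.
\end{proof}

\begin{proof}[Proof of the upper bound in \textup{(b)}]
Let $f,g\in C_c^\infty(\R^d)$ and let $B$ be a Brownian motion started at $x$. Following \cite{BM}, for $t\le T$ put
$$
X_t=P_{T-t}f(B_t),\qquad Y_t=\int_0^tS\nabla P_{T-s}f(B_s)\cdot dB_s,\qquad W=w(B_T).
$$
Then $Y$ is subordinate to $X$ and $[W]_m\le[w]_m$. Lebesgue measure is invariant under $P_t$, so \eqref{burk} and H\"older's inequality give
$$
\Bigl|\int_{\R^d}\E^x\bigl[Y_T\,g(B_T)\bigr]dx\Bigr|\le C\|f\|_{L^p(w)}\|g\|_{L^{p'}(w^{1-p'})}.
$$
By It\^o's isometry the integral on the left is $\int_0^T\!\int S\nabla P_sf\cdot\nabla P_sg\,dx\,ds$. By Plancherel's theorem it tends to $\int(T_Sf)g$ as $T\to\infty$. Hence $\|T_S\|_{L^p(w)\to L^p(w)}\le C$ whenever \eqref{burk} holds.
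\end{proof}

\section{Proof of the two inequalities}\label{sec:ineq}

Here we prove Lemma \ref{special}. Two remarks serve both cases. First, on the line $y=C$,
\begin{equation}\label{top}
F_0=\frac{x^2}2,\qquad \cE F_0=\frac mpC+\Bigl(\frac12-\frac mp\Bigr)x^2.
\end{equation}
Second, when we check \eqref{O} for $D_0$ at a given $x$, we may assume that $-1/C\le\tau\le1$. Indeed, raising $\tau$ to $-1/C$ increases $D_0$ and decreases the right side. In this range
\begin{equation}\label{rbound}
|r|\le\frac{C+2}{2C}|\tau|,\qquad\text{and}\qquad |r|\le\frac{|\tau|}C\ \text{ if }\tau\le0.
\end{equation}

\subsection{The case $m=p/2$}
Inequality \eqref{Bd} is immediate from \eqref{top}.

For (O) put $\mu=\kappa/2$ and $\lambda=2\mu/(1-\mu)$. The definition of $\kappa$ gives
$$
\mu\le\frac1{\rho p},\qquad n\lambda=\frac{n\theta}{\rho(n+\theta)-\theta/2}\le\frac\theta\rho.
$$
By \eqref{D0}, $z=\mu a^2+(1-\mu)(1-\lambda r)$. Hence $z_+^m\le\mu a^p+(1-\mu)(1-\lambda r)_+^m$, and it suffices to show that
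$$
\Delta:=(1-\mu)(1-\lambda r)_+^m+\mu b^p-1\le0.
$$
If $\lambda r\ge1$, then $\Delta\le\rho^{p-1}/p-1\le0$, by $\rho\le p'$ and \eqref{elem}.

Otherwise we use Bernoulli's inequality $(1-u)^m\le(1-u)(1-nu)$, valid for $u\le1$ and $0<n\le1$. Together with Lemma \ref{taylor} and \eqref{rbound} it gives
\begin{align*}
\frac\Delta{p\mu}&\le\frac{b^p-1}p-r+\frac{2n\lambda}pr^2\\
&\le\tau^2\Bigl[c(p)-\frac12+\frac2\rho\Bigl(\frac1p-\frac1q\Bigr)\Bigl(\frac{C+2}{2C}\Bigr)^2\Bigr].
\end{align*}
For fixed $C$ the bracket is a convex function of $p\in[2,q]$. It is negative at $p=q$. At $p=2$ it equals
$$
\frac{C-1}{4C^2q^2}\bigl(C(C+2)^2-2q^3\bigr)\le0.
$$
So $\Delta\le0$.

\subsection{The case $m=p\ge4$: the boundary}
Now $C>3$ and $n=(1-\sigma)C$, so \eqref{Bd} reads
\begin{equation}\label{Bp}
\Bigl(1+\frac{\sigma F}n\Bigr)^n\Bigl(1-\sigma+\frac\sigma C\,\cE F_j\Bigr)\ge1.
\end{equation}
On the side $y=C$, $0\le x\le1$, we have $F=F_0\in[0,\frac12]$. By \eqref{top} the left side of \eqref{Bp} for the polynomial $F_0$ is at least $(1+\sigma F)(1-\sigma F/C)\ge1$.

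On the side $x+y=q$, $1\le x\le q$, we have $t=x$, and for every $j$
\begin{equation}\label{slant}
F_j=2x-\frac32>0,\qquad \cE F_j=q\,\ell_j(x)-\frac32.
\end{equation}
Choose $j$ with $\ell_j(x)=\ell(x)$. Then \eqref{Bp} is exactly the inequality $\ell(x)\ge g(x)$ of Lemma \ref{ell}.

\subsection{The case $m=p\ge4$: the domain $t\le7/4$}
For $m=p$ we have $\kappa=\theta/p$, so
$$
\Psi(D)=\frac{(1+\theta D/p)_+^p-1}\theta\le\frac{e^{\theta D}-1}\theta.
$$
In the present domain $D=D_0$ and $x\le2$. We prove \eqref{O} for $D=D_0$ whenever $x\le2$ and $-1/C\le\tau\le1$. Since $F_0\le(1+x^2)/2\le5/2$,
$$
\theta D=\sigma(\rho F_0-1)\le\Bigl(1-\frac3C\Bigr)\Bigl(\frac32+\frac5{2C}\Bigr)\le\frac32.
$$
We have $e^s\le1+s+s^2$ on $[0,\frac32]$ and $e^s\le1+s+s^2/2$ for $s\le0$. Therefore $\Psi(D)\le D+\lambda D^2$, where now $\lambda=\theta$ if $D\ge0$ and $\lambda=\theta/2$ if $D<0$. Next, by \eqref{D0} and Lemma \ref{taylor},
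$$
\frac{a^p-1}p\ge\frac{a^4-1}4=(D+r)+(D+r)^2,\qquad \frac{b^p-1}p\le r-\frac{\tau^2}4.
$$
So it is enough to prove
\begin{equation}\label{quad}
\lambda D^2-(D+r)^2\le\tau^2/4.
\end{equation}
This is clear if $D\ge0$ and $\tau\ge0$. In general the left side is at most $\frac\lambda{1-\lambda}r^2$. We use \eqref{rbound} and $\theta=1-p/q\le\frac{C-3}{C+1}$. If $\tau\le0$, then
$$
\frac\lambda{1-\lambda}r^2\le\frac{C-3}4\cdot\frac{\tau^2}{C^2}\le\frac{\tau^2}4.
$$
If $D<0$, then
$$
\frac\lambda{1-\lambda}r^2\le\frac{C-3}{C+5}\cdot\frac{(C+2)^2}{4C^2}\tau^2\le\frac{\tau^2}4.
$$
This proves \eqref{quad}.

\subsection{The case $m=p\ge4$: the domain $t\ge7/4$}
By \eqref{answer} and Lemma \ref{ell},
$$
F\le2x-\frac32+\frac{t-x}{4t-5}=2x-\frac54+\frac{5/4-x}{4t-5}\le\max\Bigl\{\frac32x-\frac58,\ 2x-\frac54\Bigr\}.
$$
Thus $D\le\overline D$, with $\overline D$ from Lemma \ref{lines}. The function $\psi(s)=(1+s\overline D/p)_+^p-1$ is convex and vanishes at $0$. Hence
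$$
\Psi(D)\le\frac{\psi(\theta)}\theta\le\psi(1)\le\frac{a^p-1}p.
$$
This proves \eqref{O} if $b\le1$.

Let $b>1$, that is, $\tau>0$. We have
$$
\tau=1-\rho(C-y),\qquad C-y=2t-1-x\ge\max\Bigl\{\frac34,\ \frac52-x\Bigr\}.
$$
So $\tau\le1/4$ and $x>3/2$, whence $\overline D\ge\frac74\rho^2-\rho\ge\frac34$. Since $\psi''\ge\frac{p-1}p\overline D^2$ on $[0,1]$,
$$
\psi(1)-\frac{\psi(\theta)}\theta\ge(1-\theta)\frac{p-1}{2p}\overline D^2=\frac{p-1}{2q}\overline D^2\ge\frac{27}{32q}>\frac1{2C}.
$$
This gain is enough, because
$$
\frac{b^p-1}p\le\frac1C\int_0^{1/4}(1+s/C)^Cds\le\frac{e^{1/4}-1}C<\frac1{2C}.
$$
Lemma \ref{special} is proved.\qed

\section{The estimate from below. Test functions}\label{sec:below}

In this section $m\ge1$, $p\ge2$, $0\le\theta<1$, $Q=Q_m(\theta)$ and $Q'>Q$. We construct weights of characteristic at most $Q'$ for which the norms come arbitrarily close to $C=q-1$. As $C$ is continuous in $Q$, and our weights are constant for $\theta=0$, this gives the lower bounds in Theorems \ref{main} and \ref{middle}(i). The operators involved are self-adjoint, so the lower bounds in Theorem \ref{dual} follow by passing to the dual weights.

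\subsection{A model on the torus}
Give $\T=\R/2\pi\mathbb Z$ its normalized measure. Fix $L>0$, take a large integer $N$, and put $h=L/N$. Let $\chi$ be the indicator of an arc of measure $h$. Let $H\colon\T\to[0,L]$ be a Borel function which equals $H_0=L(1-\chi)$ outside a set of measure at most $h^2$. For $\phi\in\T^N$ define
$$
W=\exp\Bigl(\theta\min\bigl\{L,\ \min_k(hk+H(\phi_k))\bigr\}\Bigr),
$$
$$
d_k=e^{hk/q}\bigl(h-\chi(\phi_k)\bigr)\prod_{j<k}\bigl(1-\chi(\phi_j)\bigr),\qquad X=\sum_{k=1}^N(-1)^kd_k,\quad Y=\sum_{k=1}^Nd_k.
$$
In distribution, $W$ is close to a truncation of the power weight $t^{-\theta}$ on $[0,1]$, from which the extremal functions of \cite{Re} are built.

The event that $j$ is the first index with $\chi(\phi_j)=1$ has measure $h(1-h)^{j-1}$. On this event, with $s=hj$,
$$
|X|=e^{s/q}+O(h),\qquad Y=Ce^{s/q}-q+O(h).
$$
Moreover $W=e^{\theta s}$ there, apart from an exceptional set of total measure at most $Nh^2=Lh$. If there is no such index, then $X=O(h)$. Since $p/q+\theta=1$, we get, as $h\to0$,
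\begin{equation}\label{ratio}
\int_{\T^N}|X|^pW\to L,\qquad \liminf\int_{\T^N}|Y|^pW\ge\int_0^L|C-qe^{-s/q}|^pds.
\end{equation}
The ratio of the two right sides tends to $C^p$ as $L\to\infty$.

Call a product probability measure on $\T^N$ \emph{intermediate} if, for some $k$, its first $k-1$ factors are point masses and its last $N-k$ factors are uniform. The $k$-th factor is arbitrary. The next lemma is proved in Section \ref{sec:char}.

\begin{lemma}\label{char}
Fix $L$. As $h\to0$, uniformly in $H$ and in intermediate measures $\mu$,
$$
\int W\,d\mu\,\Bigl(\int W^{-1/n}d\mu\Bigr)^n\le Q+o(1).
$$
For $m=1$ the same bound holds for $\int W\,d\mu/\operatorname{ess\,inf}_\mu W$.
\end{lemma}

\subsection{Martingales}
Take $H=H_0$. Run a Brownian motion until its increment reaches $-h$ or $1-h$, and repeat this $N$ times. The successive increments have the same joint law as the variables $\chi(\phi_k)-h$. In this way $X$ and $Y$ become terminal values of stochastic integrals with $dY=\pm dX$. At any time, the conditional law of $W$ is its law under an intermediate measure. So $[W]_m\le Q'$ for small $h$, and \eqref{ratio} proves that the constant in \eqref{burk} cannot be lowered.

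\subsection{Riesz transforms}
Let $m>1$. The heat characteristic is invariant under rotations, so we may assume $Se_1=e_1$ and $Se_2=-e_2$. Take $H$ continuous, and fix $h$ so small that the bound in Lemma \ref{char} is less than $Q'$. Put $i(k)=1$ for even $k$ and $i(k)=2$ for odd $k$. For a large integer $\Lambda$ and $x\in\R^d$ set
$$
\phi_k(x)=\Lambda^kx_{i(k)},\qquad w_\Lambda(x)=W(\phi(x)).
$$

\begin{lemma}\label{heat}
For large $\Lambda$ we have $[w_\Lambda]_m\le Q'$.
\end{lemma}

This lemma is also proved in Section \ref{sec:char}. Let $l\in\mathbb Z^N$ and let $l_k$ be its last nonzero entry. Then $e^{il\cdot\phi(x)}$ is an exponential in $x$ with frequency
\begin{equation}\label{freq}
\Lambda^k\bigl(l_ke_{i(k)}+O(1/\Lambda)\bigr).
\end{equation}
This is nonzero for large $\Lambda$. So for every continuous $G$ on $\T^N$, the mean of $G\circ\phi$ over a period tends to $\int_{\T^N}G$ as $\Lambda\to\infty$.

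Approximate $d_k$ in $L^p(\T^N)$ by a real trigonometric polynomial $\tilde d_k$ in $\phi_1,\dots,\phi_k$ with mean zero in $\phi_k$. Form $\tilde X$ and $\tilde Y$ from the $\tilde d_k$, and put $f=\tilde X\circ\phi$. By \eqref{freq} the symbol of $T_S$ equals $(-1)^k+O(1/\Lambda)$ on the spectrum of $\tilde d_k\circ\phi$. Thus $T_Sf=\tilde Y\circ\phi+O(1/\Lambda)$ uniformly. It follows that the ratio of the means of $|T_Sf|^pw_\Lambda$ and $|f|^pw_\Lambda$ can be made arbitrarily close to $\int|Y|^pW/\int|X|^pW$.

To localize $f$, take a nonzero real Schwartz function $\varphi$ with compact spectrum, and put $\varphi_\varepsilon(x)=\varepsilon^{d/p}\varphi(\varepsilon x)$. The symbol is smooth near each of the finitely many frequencies of $f$, so $T_S(\varphi_\varepsilon f)-\varphi_\varepsilon T_Sf\to0$ in $L^p(\R^d)$ as $\varepsilon\to0$. For continuous periodic $G$, the integral $\int|\varphi_\varepsilon|^pG$ tends to $\|\varphi\|_p^p$ times the mean of $G$. Since $w_\Lambda$ is bounded, the $p$-th power of the norm of $T_S$ on $L^p(w_\Lambda)$ is at least the above ratio of means. With \eqref{ratio} this proves the lower bound in (b).

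\section{Calculating the characteristic of the test weights}\label{sec:char}

\begin{proof}[Proof of Lemma \ref{char}]
Let $\xi$ be a standard exponential variable and let $R\in[0,L]$ be independent of it. Consider $W'=e^{\theta\min\{\xi,R\}}$. Direct integration gives
$$
(1-\theta)\,\E W'=1-\theta\,\E e^{-(1-\theta)R}.
$$
For $m=1$ this shows that $\E W'\le Q\le QW'$. For $m>1$ we also have
$$
(n+\theta)\,\E (W')^{-1/n}=n+\theta\,\E e^{-(1+\theta/n)R}.
$$
The sum of the two right sides is at most $1+n$. By the weighted arithmetic-geometric mean inequality,
$$
(1-\theta)\,\E W'\cdot\bigl((1+\theta/n)\,\E (W')^{-1/n}\bigr)^n\le1.
$$
So $W'$ satisfies the required bound with the constant $Q$.

Now let $\mu$ be intermediate, with index $k$. The number
$$
T=\min\bigl\{L,\ \min_{j<k}(hj+H(\phi_j))\bigr\}
$$
is constant under $\mu$. If $T\le hk$, then $W$ is constant and there is nothing to prove. Otherwise put $R=\min\{T-hk,H(\phi_k)\}\in[0,L-hk]$. Outside an event of probability at most $Lh$,
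$$
e^{-\theta hk}W=e^{\theta\min\{hJ,R\}},
$$
where $J$ is the first $j\ge1$ with $\chi(\phi_{k+j})=1$. Here we extend $(\phi_j)$ by further independent uniform variables, so that $J$ is geometric and independent of $R$. As $h\to0$, $hJ$ tends to $\xi$ in law, and we can couple them so that $hJ\to\xi$ in probability. The variables $e^{-\theta hk}W$ and $W'$ lie in $[1,e^{\theta L}]$. Hence their moments of orders $1$ and $-1/n$ differ by $o(1)$, uniformly in $k$ and in the law of $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{heat}]
Fix $x$ and $t$. Choose $k\in\{1,\dots,N\}$ so that $\Lambda^j\sqrt t\le\Lambda^{-1/2}$ for $j<k$ and $\Lambda^j\sqrt t\ge\Lambda^{1/2}$ for $j>k$. Let $\nu$ be the image under $\phi$ of the Gaussian measure with center $x$ and covariance $tI$. Let $\mu$ be the intermediate measure which has point masses at $\phi_j(x)$ for $j<k$ and the same $k$-th marginal as $\nu$.

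Fix $l\in\mathbb Z^N$. If $l_j\ne0$ for some $j>k$, then $\hat\mu(l)=0$, and $|\hat\nu(l)|\le e^{-\Lambda/8}$ for large $\Lambda$ by \eqref{freq}. Otherwise, freezing the first $k-1$ variables gives $\hat\nu(l)-\hat\mu(l)=O(\Lambda^{-1/2})$. These bounds are uniform in $x$ and $t$.

The functions $W$ and $W^{-1/n}$ are uniform limits of trigonometric polynomials. So their integrals against $\nu$ and $\mu$ differ by $o(1)$ as $\Lambda\to\infty$, uniformly in $x$ and $t$. Lemma \ref{char} finishes the proof.
\end{proof}

Theorems \ref{main} and \ref{dual} are proved.

\section{An illustration: explicit constants}\label{sec:ill}

For $m=1$ we have $1/(1-\theta)=Q$. So for every $p\ge2$ we obtain the sharp inequality
$$
\|Y_\infty\|_{L^p(W)}\le\bigl(p[W]_1-1\bigr)\|X_\infty\|_{L^p(W)}.
$$

For $m=2$ we have $\theta=\sqrt{1-1/Q}$. Therefore, for $p\ge4$,
$$
\sup_{[w]_2\le Q}\|R_1^2-R_2^2\|_{L^p(w)\to L^p(w)}=p\bigl(Q+\sqrt{Q^2-Q}\bigr)-1.
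$$
The number $Q+\sqrt{Q^2-Q}$ is the constant $\gamma_+$ from the $A_2$ section of \cite{Re}.

For $m=p\ge4$ we have $q=pQ(1+\frac\theta{p-1})^{p-1}$, and $\theta\uparrow1$ as $Q\to\infty$. Hence
$$
\|T_S\|_{L^p(w)\to L^p(w)}\le\frac{p^p}{(p-1)^{p-1}}\,[w]_p-1,
$$
and the coefficient of $[w]_p$ is the best possible.

Finally, the Ahlfors--Beurling operator has the form $T_{S_1}+iT_{S_2}$, and our test functions are real. So, whenever (b) holds, the supremum of its norm over $[w]_m\le Q$ lies between $C$ and $2C$.

\section{Some final remarks: exponents near $2$}\label{sec:final}

In this section $m=p$ and $n=p-1$.

\begin{proof}[Proof of Theorem \ref{middle}\textup{(i)}]
Fix $p>2$. We show that $F=F_0$, with the set $K$ of Subsection \ref{caseB}, is special for small $\theta$. As $\theta\to0$ we have $\sigma\to0$ and $C\to p-1>1$, and $K$ stays bounded.

On the side $y=C$ the left side of \eqref{Bp} is at least $(1+\sigma F)(1-\sigma F/C)$, which is at least $1$ for small $\sigma$. On the slanted side, by \eqref{slant} with $\ell_j(x)=2-x$, it equals
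$$
1+\sigma\Bigl(x-\frac12\Bigr)\Bigl(1-\frac1C\Bigr)+O(\sigma^2),\qquad x\ge1.
$$
So (B) holds. By Lemma \ref{taylor}, on $K$,
$$
\frac{a^p-b^p}p-D_0\ge\frac{a^p-1}p-\frac{a^2-1}2+\Bigl(\frac12-c(p)\Bigr)\tau^2\ge\delta\bigl((a-1)^2+\tau^2\bigr),
$$
where $\delta>0$ does not depend on small $\theta$. Since $\Psi(D_0)-D_0=O(\theta D_0^2)$ and $D_0^2=O((a-1)^2+\tau^2)$, (O) holds too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{middle}\textup{(ii)}]
Let $Q>1$ and suppose that \eqref{burk} holds. We show that $F_0$ must then satisfy the obstacle inequality on one side of the point $a=b=1$.

\emph{Step 1: the Bellman function.} Consider states $\omega=(x,y,w,v)$ with $x,y\in\R$, $w,v>0$ and $1\le wv^n\le Q$. Call a state terminal if $wv^n=1$. Call a segment admissible if it consists of states and $|dx|=|dy|$ along it. Put $G(\omega)=\frac\theta p(|b|^p-|a|^p)w$.

Let $\B(\omega)$ be the supremum of the final expectation of $G$ over finite martingales which start at $\omega$, end at terminal states, and at each step split a point into the two ends of an admissible segment. Such martingales exist, since every $(w,v)$ lies on a chord of the curve $wv^n=1$ contained in $\{wv^n\le Q\}$. The function $\B$ is concave on admissible segments and even in $x$. It satisfies $\B\ge G$ at terminal states, and
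$$
\B(\lambda x,\lambda y,\mu w,\mu^{-1/n}v)=\lambda^p\mu\,\B(x,y,w,v)\qquad(\lambda,\mu>0).
$$
Each splitting can be realized by a Brownian motion along the segment. So \eqref{burk} gives $\B\le0$ when $x=y$. Concavity between $(x,y)$ and $(y,x)$ then shows that $\B$ is finite.

\emph{Step 2: a tangent function.} Let $z=1+\theta D_0/p$, regarded as a polynomial on $\R^2$. The function
$$
\cL(\omega)=w+nv-pz(x,y)
$$
is affine on admissible segments. Put $w_*=1/(1-\theta)$, $v_*=n/(n+\theta)$ and
$$
\omega_{\lambda,\mu}=(0,\lambda C,\mu w_*,\mu^{-1/n}v_*),\quad \omega_*=\omega_{1,1},\quad \pi_a=\Bigl(\frac a\rho,\ C-\frac a\rho,\ 1,\ 1\Bigr).
$$
Direct differentiation shows that $\cL(\omega_*)=\sigma/(1-\theta)$, $\cL(\pi_1)=0$ and
\begin{equation}\label{tang}
\begin{aligned}
\cL(\omega_{\lambda,\mu})&=\lambda^p\mu\,\cL(\omega_*)+O(|\lambda-1|^2+|\mu-1|^2),\\
\cL(\omega)&=G(\omega)+O(|\omega-\pi_1|^2)\quad\text{for terminal }\omega.
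\end{aligned}
\end{equation}

The line $(w(s),v(s))=(1-s)(w_*,v_*)+s(1,1)$ touches the curve $wv^n=Q$ at $s=0$. Suppose $x+y>0$ and $(w,v)=(\mu w(s),\mu^{-1/n}v(s))$ with $0<s<1$. Put $\lambda=(x+y)/C$. Then $\omega$ splits along an admissible segment:
\begin{equation}\label{split}
\omega=(1-s)\,\omega_{\lambda,\mu}+s\Bigl(\frac xs,\ x+y-\frac xs,\ \mu,\ \mu^{-1/n}\Bigr).
\end{equation}

\emph{Step 3: $\B\le\cL$ on $[\omega_*,\pi_1]$.} For $a>0$ and small $s>0$, take the state $(1+s)\omega_*-s\pi_a$ and change the sign of its first coordinate. The function $w(s)v(s)^n$ has a nondegenerate maximum at $0$, and $w(s)=w_*(1-\theta s)$. So \eqref{split} applies to the new state with the parameter $s+O(s^2)$, with $\mu=1+2\theta s+O(s^2)$ and with $\lambda=1+2as/q$. This gives
\begin{multline}\label{back}
\B\bigl((1+s)\omega_*-s\pi_a\bigr)\\
\ge\bigl(1+s+2s(1-\theta)(a-1)\bigr)\B(\omega_*)+sG(\pi_a)+O(s^2).
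\end{multline}
By concavity the left side is at most $(1+s)\B(\omega_*)-sG(\pi_a)$. Therefore
$$
(1-\theta)(a-1)\B(\omega_*)+G(\pi_a)\le0\qquad\text{for all }a>0.
$$
Since $G(\pi_a)=-\sigma(a-1)+O(|a-1|^2)$, we conclude that $\B(\omega_*)=\cL(\omega_*)$.

Put $\omega(s)=(1-s)\omega_*+s\pi_1$. The concave function $(\B-\cL)(\omega(s))$ vanishes at $0$. By \eqref{back} with $a=1$, it is at least $-O(s^2)$ for small negative $s$. So it is nonpositive on $[0,1]$.

\emph{Step 4: conclusion.} Fix $0<s<1$. Near $\omega(s)$ the parameters in \eqref{split} depend smoothly on the state. By \eqref{split} and \eqref{tang},
$$
(\B-\cL)(\omega)\ge-O(|\omega-\omega(s)|^2).
$$
The point $\omega(s)$ is an interior state. So Step 3 and concavity show that $\B\le\cL$ on every admissible segment which contains it.

Take $(x,y)$ close to $(1/\rho,C/\rho)$ with $x-y<(1-C)/\rho$. The terminal state $\omega=(x,y,z^{-n},z)$ is joined by a short admissible segment to the point $\omega(s)$ with the same value of $x-y$. Hence $G(\omega)\le\cL(\omega)=z^{-n}(1-z^p)$, and this is \eqref{O} at $(x,y)$.

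Write $a=1+\alpha$ and $b=1+\beta$. Up to terms of third order,
$$
2\Bigl(\frac{a^p-b^p}p-\Psi(D_0)\Bigr)=(p-2)\alpha^2+(C^2-p+1)\beta^2-\frac{\theta(p-1)}p(\alpha-\beta)^2.
$$
This quadratic form is nonnegative on a half-plane, and so everywhere. Taking $\beta=0$ we get $\theta(p-1)\le p(p-2)$.
\end{proof}

Three questions are not settled here. We do not know the least $p_0$ such that the formula holds on the whole class $A_p$ for all $Q$ and all $p\ge p_0$; we have shown that $\frac{3+\sqrt5}2\le p_0\le4$. The proof of Theorem \ref{verify} uses the continuity of paths, so it does not cover martingales with jumps. Finally, for $T_S$ the exact value refers to the heat characteristic, and we make no claim of exactness for the characteristic defined by cubes.

\begin{thebibliography}{BBO}

\bibitem[BBO]{BBO} R. Ba\~nuelos, M. Brzozowski, A. Os\c ekowski, \emph{Burkholder's function and a weighted $L^2$ bound for stochastic integrals}, Proc. Amer. Math. Soc. 148 (2020); arXiv:2003.03598.

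\bibitem[BM]{BM} R. Ba\~nuelos, P. M\'endez-Hern\'andez, \emph{Space-time Brownian motion and the Beurling--Ahlfors transform}, Indiana Univ. Math. J. 52 (2003).

\bibitem[BW]{BW} R. Ba\~nuelos, G. Wang, \emph{Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms}, Duke Math. J. 80 (1995).

\bibitem[Bo]{Bo} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983).

\bibitem[Bu]{Bu} D. L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. 12 (1984), 647--702.

\bibitem[DP]{DP} K. Domelevo, S. Petermichl, \emph{Continuous-time sparse domination}, arXiv:1607.06319.

\bibitem[GMS]{GMS} S. Geiss, S. Montgomery-Smith, E. Saksman, \emph{On singular integral and martingale transforms}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Hy]{Hy} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. 175 (2012), 1473--1506.

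\bibitem[IK]{IK} M. Izumisawa, N. Kazamaki, \emph{Weighted norm inequalities for martingales}, T\^ohoku Math. J. 29 (1977).

\bibitem[KT]{KT} S. Kakaroumpas, S. Treil, \emph{``Small step'' remodeling and counterexamples for weighted estimates with arbitrarily ``smooth'' weights}, Adv. Math. 376 (2021).

\bibitem[NV]{NV} F. Nazarov, A. Volberg, \emph{Heating of the Ahlfors--Beurling operator and estimates of its norm}, St. Petersburg Math. J. 15 (2004).

\bibitem[Os]{Os} A. Os\c ekowski, \emph{Best constants in Muckenhoupt's inequality}, Ann. Acad. Sci. Fenn. Math. 42 (2017), 889--904.

\bibitem[PV]{PV} S. Petermichl, A. Volberg, \emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular}, Duke Math. J. 112 (2002).

\bibitem[Re]{Re} A. Reznikov, \emph{Sharp weak type estimates for weights in the class $A_{p_1,p_2}$}, arXiv:1105.4848.

\bibitem[SZ]{SZ} L. Slavin, P. Zatitskii, \emph{Dimension-free estimates for semigroup BMO and $A_p$}, arXiv:1908.02602.

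\bibitem[Va1]{Va1} V. Vasyunin, \emph{The sharp constant in the reverse H\"older inequality for Muckenhoupt weights}, St. Petersburg Math. J. 15 (2004).

\bibitem[Va2]{Va2} V. Vasyunin, \emph{Mutual estimates of $L^p$-norms and the Bellman function}, J. Math. Sci. 156 (2009).

\bibitem[Wi]{Wi} J. Wittwer, \emph{A sharp estimate on the norm of the martingale transform}, Math. Res. Lett. 7 (2000).

\end{thebibliography}

\end{document}
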